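\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\VV}{\mathbf V}
\newcommand{\JJ}{\mathbf J}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\naG}{\nabla_\Gamma}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}_0(\Gamma)}
\newcommand{\intO}{\int_{\Omega(t)}}
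\newcommand{\intG}{\int_{\Gamma(t)}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\title[Synchronisation and universality on evolving domains]{Synchronisation and universality for bulk-surface systems on evolving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35B40, 35K57, 35Q92, 35R01, 35R37, 37D45}
\keywords{Bulk-surface systems; Evolving domains; Large time behaviour; Stokes drift; Realisation of dynamics}

\begin{abstract}
We prove a dichotomy for the ligand-receptor bulk-surface system on domains which never stop moving. If free and bound receptors diffuse at the same rate, then for every uniformly smooth motion any two solutions with the same masses approach each other exponentially. If the two rates differ, by however little, and the surface has dimension at least two, then the system is universal. More precisely, with the shape, the coefficients and the masses fixed, the period maps produced by tangential vibrations of arbitrarily small amplitude approximate every finite-dimensional $C^1$ map. Hence motion alone creates any number of stable subharmonic solutions and every compact hyperbolic set. We also show that motions with small compression rates always synchronise, and we obtain convergence to equilibrium without conservation of volume or area.
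\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ligand-receptor systems under persistent motion}
Let $d\ge1$ and let $\Om_0\subset\R^{d+1}$ be a bounded, connected, smooth domain. One connected component $\G_0$ of its boundary represents a cell membrane. The rest $\Sigma_0$, which may be empty, is an impermeable wall. A \emph{motion} consists of a smooth family of embeddings $\Phi_t:\overline{\Om_0}\to\R^{d+1}$, $t\ge0$, with $\Phi_0=\Id$, and of two material velocities, $\VV_\Om$ in $\Om(t)=\Phi_t(\Om_0)$ and $\VV_\G$ on $\G(t)=\Phi_t(\G_0)$. With $\nu$ the outer normal, put
\[
\VV_p=\pa_t\Phi_t\circ\Phi_t^{-1},\qquad \JJ_\Om=\VV_\Om-\VV_p,\qquad \JJ_\G=\VV_\G-\VV_p,\qquad j=\JJ_\Om\cdot\nu .
\]
We require $\JJ_\G\cdot\nu=0$ on $\G(t)$ and $j=0$ on $\Sigma(t)=\Phi_t(\Sigma_0)$. The motion is \emph{regular} if
\begin{equation}\label{R}\tag{R}
\begin{gathered}
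D\Phi_t,\quad (D\Phi_t)^{-1},\quad \pa_t\Phi_t,\quad \VV_\Om\circ\Phi_t,\quad \VV_\G\circ\Phi_t\\
\text{and each of their derivatives in $(t,x)$ are bounded for $t\in[0,\infty)$.}
\end{gathered}
\end{equation}
Every smooth time-periodic motion is regular. A dot denotes the material derivative along $\VV_p$, and for $\bullet\in\{w,z\}$ we set
\begin{align*}
\LL_uf&=\dot f+f\,\na\cdot\VV_p+\na\cdot(\JJ_\Om f)-\delta_u\Delta f,\\
\LL_\bullet f&=\dot f+f\,\naG\cdot\VV_p+\naG\cdot(\JJ_\G f)-\delta_\bullet\DG f .
\end{align*}
The concentrations of ligands $u$, free receptors $w$ and bound receptors $z$ satisfy
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\LL_uu&=0&&\text{in }\Om(t),\\
\delta_u\pa_\nu u-ju&=r&&\text{on }\G(t),\\
\LL_ww=r,\qquad \LL_zz&=-r&&\text{on }\G(t),
\end{aligned}\right.
\qquad\quad r=k_-z-k_+uw,
\end{equation}
where $\delta_u,\delta_w,\delta_z,k_+,k_-$ are positive constants. Throughout the paper, every bulk problem carries the homogeneous Neumann condition on $\Sigma(t)$. The masses
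\begin{equation}\label{mass}
M_1=\intO u+\intG z,\qquad M_2=\intG(w+z)
\end{equation}
are conserved, and we fix $M_1,M_2>0$.

At rest, \eqref{sys} describes a single reversible reaction, and every solution tends to a constant equilibrium. Living membranes, however, are not at rest. This paper asks: \emph{if the motion persists, does \eqref{sys} still forget its initial data?} For $d\ge2$, the answer is yes for all regular motions if and only if $\delta_w=\delta_z$. When $\delta_w\ne\delta_z$, the motion can produce essentially arbitrary dynamics.

\subsection{State of the art}
Alphonse, Elliott and Terra \cite{AET18} studied the well-posedness of \eqref{sys} in low dimensions and proved exponential equilibration at rest. Caetano, Elliott and Tang \cite{CET22} obtained global bounded solutions in all dimensions, with bounds depending on the time horizon. They also proved convergence to equilibrium on moving domains under three hypotheses: volume and area are constant, certain functional inequalities hold uniformly in time, and the material velocities tend to zero. Singular limits of \eqref{sys} are derived in \cite{ACEV24}. For recent global existence results on evolving domains see \cite{DAK26}.

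Less is known when the motion persists. Elliott and Fritz \cite{EF15} constructed periodic solutions of linear advection-diffusion equations on periodically moving surfaces. Linearised instability has been studied on evolving manifolds \cite{VKK21} and for time-periodic reaction-diffusion systems \cite{LZ26}. In the latter work it is ruled out for equal diffusion rates and for systems with a comparison principle. We know of no result on the global dynamics of \eqref{sys} under a persistent motion, and of no earlier example in which \eqref{sys} has two periodic solutions with the same masses.

Parabolic equations are known to carry complicated dynamics, notably through the realisation theorems of Pol\'a\v cik \cite{Pol95} and Vakulenko \cite{Vak00}. There the reaction terms or the coefficients are designed to fit the target dynamics. Here the reaction, the diffusivities, the masses and the shape are all prescribed, and only the velocity of the membrane may be chosen.

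\subsection{Main results}
We write $\xi=(u,w,z)$ and let $X=C(\overline{\Om_0})\times C(\G_0)^2$, with the supremum norm. Let $X_M\subset X$ be the set of nonnegative triples with masses $M_1,M_2$. Data in $X_M$ give unique global classical solutions, see \cite{CET22} and Lemma \ref{lem:bound}. We say that \eqref{sys} \emph{synchronises} if there are $C,\mu>0$ such that any two solutions with data in $X_M$ satisfy
\[
\|\xi_1(t)-\xi_2(t)\|_\infty\le Ce^{-\mu t}\qquad\text{for all }t\ge1 .
\]
For a $T$-periodic motion, comparing $\xi(t)$ with $\xi(t+T)$ then shows that there is exactly one $T$-periodic solution, and that it attracts all the others. We define the \emph{compression rate}
\[
\kappa(t)=\|\na\cdot\VV_\Om\|_{L^\infty(\Om(t))}+\|\naG\cdot\VV_\G\|_{L^\infty(\G(t))}+\|j\|_{L^\infty(\G(t))},
\]
and the \emph{instantaneous equilibrium} $\xi_e(t)=(u_e,w_e,z_e)$, which is the unique positive solution of
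\begin{equation}\label{equi}
k_-z_e=k_+u_ew_e,\qquad |\Om(t)|u_e+|\G(t)|z_e=M_1,\qquad |\G(t)|(w_e+z_e)=M_2 .
\end{equation}

The \textbf{\textit{first main result}} gives two conditions for synchronisation.

\begin{theorem}[Synchronisation]\label{thm:sync}
Let $d\ge1$ and let the motion be regular.
\begin{itemize}
\item[(i)] If $\delta_w=\delta_z$, then \eqref{sys} synchronises.
\item[(ii)] For arbitrary diffusivities there are $C,\mu,\kappa_0>0$, depending only on $\Om_0$, the coefficients, the masses and the bounds in \eqref{R}, such that all solutions with data in $X_M$ satisfy
\begin{equation}\label{track}
\|\xi(t)-\xi_e(t)\|_{L^2}^2\le Ce^{-\mu t}+C\int_0^te^{-\mu(t-s)}\kappa(s)\,ds\qquad\text{for all }t\ge1,
\end{equation}
and such that \eqref{sys} synchronises if $\limsup_{t\to\infty}\kappa(t)<\kappa_0$. If $\kappa(t)\to0$, then $\|\xi(t)-\xi_e(t)\|_\infty\to0$.
\end{itemize}
\end{theorem}

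The \textbf{\textit{second main result}} is the core of the paper, and it uses a very restricted class of motions. A \emph{vibration} is a smooth $T$-periodic family of diffeomorphisms $\Psi_t$ of $\G_0$, for some $T>0$, with $\Psi_t=\Id$ for $t$ near $0$. It defines the regular motion
\[
\Phi_t=\Id,\qquad \VV_\Om=0,\qquad \VV_\G=\pa_t\Psi_t\circ\Psi_t^{-1}.
\]
Thus the shape does not change, the surrounding fluid is at rest, and each material point of the membrane returns to its place after one period. The \emph{amplitude} of the vibration is $\sup_t\|\Psi_t-\Id\|_{C^1(\G_0)}$, which measures both displacement and strain. Its \emph{period map} is $\PP:X_M\to X_M$, $\xi(0)\mapsto\xi(T)$.

Let $\G_1,\dots,\G_n$ be a Borel partition of $\G_0$. We record the fraction of the receptors lying in each patch:
\[
\ell(\xi)=\Big(\frac1{M_2}\int_{\G_i}(w+z)\Big)_{i=1}^n\in\mathbb S:=\Big\{x\in[0,1]^n:\ \sum_ix_i=1\Big\}.
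\]
Let $\mathcal D$ be the set of continuous probability densities on $\G_0$. For a vibration $\xi_e$ is constant in time. With $p_e=z_e/(w_e+z_e)$ we define the affine injection
\[
\iota:\mathcal D\to X_M,\qquad \iota(\rho)=\big(u_e,\ (1-p_e)M_2\rho,\ p_eM_2\rho\big).
\]
Finally let $\BB_R=\{\xi\in X_M:\|\xi\|_\infty\le R\}$. In the norm of $C^1(\BB)$, derivatives are taken in the directions which preserve both masses.

\begin{theorem}[Universality]\label{thm:univ}
Let $d\ge2$ and $\delta_w\ne\delta_z$. Let $F:\mathbb S\to\mathcal D$ be the restriction of any $C^1$ map from $\R^n$ to $C(\G_0)$. For every $\eps>0$ there are a vibration of amplitude at most $\eps$ and a number $R\ge1/\eps$ such that
\[
\PP(X_M)\subset\BB_R\qquad\text{and}\qquad\|\PP-\iota\circ F\circ\ell\|_{C^1(\BB_R)}\le\eps .
\]
\end{theorem}

For example, suppose that the patches have interior points, and choose $e_i\in\mathcal D$ supported in $\G_i$. Given any $C^1$ map $f:\mathbb S\to\mathbb S$, take $F=\sum_if_ie_i$. We obtain a vibration for which \emph{every} solution with data in $X_M$ satisfies
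\[
\big|\ell(\xi((k+1)T))-f\big(\ell(\xi(kT))\big)\big|\le\eps\qquad\text{for all }k\ge1 .
\]
Since the approximation holds in $C^1$, hyperbolic dynamics are reproduced exactly.

\begin{corollary}[Dichotomy]\label{cor}
Let $d\ge2$. System \eqref{sys} synchronises for every regular motion if and only if $\delta_w=\delta_z$.

Suppose that $\delta_w\neq\delta_z$. Let $K$ be a compact hyperbolic invariant set of a $C^1$ diffeomorphism $f$ between open subsets of $\R^m$, for any $m\ge1$. Then there are vibrations of arbitrarily small amplitude for which
\[
\PP\circ h=h\circ f\quad\text{on }K
\]
with a continuous injection $h:K\to X_M$. The attracting periodic orbits in $K$ are mapped to exponentially stable periodic orbits of $\PP$.
\end{corollary}

In particular, a single vibration can produce a horseshoe together with any finite number of stable solutions whose minimal periods are prescribed multiples of $T$.

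\begin{remark}\hfill
\begin{itemize}
\item It was conjectured in \cite[Remark 1.4]{CET22} that equilibration persists when volume and area converge instead of being constant. Under \eqref{R}, decay of the velocities gives $\kappa\to0$ by interpolation, so Theorem \ref{thm:sync}(ii) confirms this for regular motions. Condition \eqref{R} asks for more smoothness than \cite{CET22}, and it replaces the uniform functional inequalities assumed there.
\item Vibrations satisfy all the hypotheses of \cite[Theorem 1.3]{CET22} except the decay of the velocity.
\item Theorem \ref{thm:univ} also holds with an incompressible fluid which sticks to the membrane, see Remark \ref{rem:noslip}.
\item Our vibrations have small amplitude, but high frequency, large velocity and long period. We make no quantitative claim about real cells. The case $d=1$ of Theorem \ref{thm:univ} is left open.
\end{itemize}
\end{remark}

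\subsection{Key ideas}
If $\delta_w=\delta_z$, then $w+z$ solves a linear equation, and the remaining system for $(u,z)$ is cooperative and conserves mass. Doeblin's argument then gives a strict contraction in $L^1$. For Theorem \ref{thm:sync}(ii) we use the entropy as in \cite{CET22}, and observe that the motion enters its balance only through $\kappa$.

The proof of Theorem \ref{thm:univ} has four stages.

\emph{Sorting.} A short travelling compression wave gives a diffusing species a net drift which depends on its diffusivity. This is the stochastic Stokes drift of Jansons and Lythe \cite{JL98}, who proposed it as a way of sorting particles. We justify it in operator norm by a change of variables of Zvonkin type \cite{Zvo74}. If $\delta_w\ne\delta_z$, two frequencies suffice to move $w$ and $z$ independently.

\emph{Labelling.} For $d\ge2$, diffeomorphisms approximate Markov operators weakly; compare \cite{AK70,BG03}. Frequent rearrangements keep finely interleaved groups of receptors apart. In the limit each receptor carries a label, which can be updated according to whether the receptor is bound.

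\emph{Signalling.} If the receptors of one group release ligand at a different place from where they capture it, the steady ligand field changes. The probability that \emph{any} receptor is bound then becomes an injective function of the size of that group.

\emph{Counting.} Each receptor samples its own state $N$ times for each group and stores the counts in its label, in the spirit of the sensing mechanism of Berg and Purcell \cite{BP77}. It is then placed according to its counts. The counts are binomial, so the period map is a Bernstein polynomial with freely chosen coefficients.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $C,c$ are positive constants which may change from line to line. Spatial differentials are omitted, and $\bar f$ is the spatial mean of $f$.
\item A \emph{profile} is a smooth probability density on $\G_0$.
\item $\Diff$ is the group of smooth diffeomorphisms of $\G=\G_0$ isotopic to the identity. The push-forward of a density is defined by $\int_\G g\,\Theta_*f=\int_\G(g\circ\Theta)f$.
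\end{itemize}

\section{Synchronisation}\label{sec:sync}
In this section the motion is regular. After pulling back by $\Phi_t$, the operators $\LL_u,\LL_w,\LL_z$ are uniformly parabolic, and all derivatives of their coefficients are bounded. We use the following classical facts \cite{Fri64,LSU68}, whose constants do not depend on the initial time $s$.

The Poincar\'e and trace inequalities hold, and so does $L^p$-maximal regularity on time intervals of length at most one (for surfaces see also \cite[Lemma 2.1]{CET22}). The Green functions of $\LL_w$, $\LL_z$, and of $\LL_u$ with the condition $\delta_u\pa_\nu u-ju+Au=0$ on $\G(t)$ for a constant $A\ge0$, satisfy Gaussian upper bounds for $0<t-s\le2$, as do their derivatives. These Green functions are bounded below by a positive constant for $1\le t-s\le2$. The last fact follows from the strong maximum principle and the compactness of the time translates of the coefficients.

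\subsection{Uniform-in-time bounds}
We need bounds which depend neither on time nor on the size of the data. We obtain them by localising in time the duality method of \cite{HMP87,CET22}.

\begin{lemma}\label{lem:bound}
Solutions with data in $X_M$ are global, and they are smooth and positive for $t>0$. For each $\tau>0$ there is $R(\tau)$, independent of the data, such that $\|\xi(t)\|_{C^{1/2}}\le R(\tau)$ for all $t\ge\tau$.
\end{lemma}

\begin{proof}
Local existence, smoothness and positivity follow from Duhamel's formula, parabolic regularity and the strong maximum principle. It therefore suffices to prove the estimate on the interval of existence.

Let $\rho=w+z$, and let $1\le q<p<\infty$ with $1/q-1/p<2/(d+2)$. Norms below are space-time norms over an interval $(t_0,t_1)$ of length at most one. Let $\vartheta(t)\in[0,1]$ be a cut-off function vanishing near $t_0$. For smooth $g\ge0$ and $\delta\in\{\delta_w,\delta_z\}$, let $\varphi\ge0$ solve
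\[
-\dot\varphi-\JJ_\G\cdot\naG\varphi-\delta\DG\varphi=g,\qquad\varphi(t_1)=0 .
\]
Maximal regularity and the parabolic Sobolev embedding give $\|\DG\varphi\|_{p'}+\|\varphi\|_{q'}\le C\|g\|_{p'}$. Choosing $\delta=\delta_w$ and using $r\le k_-\rho$, we find
\[
\iint\vartheta wg=\iint(\vartheta'w+\vartheta r)\varphi\le C\|\rho\|_q\|g\|_{p'},
\]
so $\|\vartheta w\|_p\le C\|\rho\|_q$. Next choose $\delta=\delta_z$. Since $\LL_z\rho=(\delta_w-\delta_z)\DG w$,
\[
\iint\vartheta\rho g=\iint\vartheta'\rho\varphi+(\delta_w-\delta_z)\iint\vartheta w\,\DG\varphi\le C\|\rho\|_q\|g\|_{p'} .
\]
Hence $\|\vartheta\rho\|_p\le C\|\rho\|_q$. The case $q=1$ is controlled by \eqref{mass}. After finitely many steps on shrinking intervals, $\rho$ is bounded in $L^p$ for some $p>d+2$.

By the Gaussian bounds, all three Green functions, restricted to the surface, are bounded in the space-time norm $L^{p'}$. Duhamel's formula, the mass bounds and $r\le k_-\rho$ now bound $u$ and $w$ in $L^\infty$ on a smaller interval ending at $t_1$. Then $-r\le k_+uw$ bounds $z$. Thus $r$ is bounded, and the gradient bounds for the Green functions give the H\"older estimate.
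\end{proof}

\subsection{Contraction for cooperative systems}
We consider two linear systems. The first is
\begin{equation}\label{L1}
\LL_u\alpha=0,\qquad\delta_u\pa_\nu\alpha-j\alpha=q,\qquad\LL_z\zeta=-q,\qquad q=b\zeta-a\alpha+f,
\end{equation}
with continuous coefficients satisfying $0\le a\le A$ and $k_-\le b\le A$. The second is needed in Section \ref{sec:univ}. It is posed on the domain at rest, and $\zeta=(\zeta_\lambda(t))$ is a finite vector:
\begin{equation}\label{L2}
\pa_t\alpha=\delta_u\Delta\alpha,\qquad\delta_u\pa_\nu\alpha=\sum_\lambda q_\lambda,\qquad\frac{d\zeta_\lambda}{dt}=-\int_{\G_0}q_\lambda,\qquad q_\lambda=b_\lambda\zeta_\lambda-a_\lambda\alpha+f_\lambda .
\end{equation}
Here $a_\lambda,b_\lambda\ge0$ are continuous, $\sum_\lambda(a_\lambda+b_\lambda)\le A$ and $\int_{\G_0}b_\lambda\ge k_-$. For \eqref{L2} we read $\int\zeta$ as $\sum_\lambda\zeta_\lambda$. In both cases put $n(t)=\int|\alpha|+\int|\zeta|$.

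\begin{lemma}\label{lem:doeblin}
Let $(\alpha,\zeta)$ solve \eqref{L1} or \eqref{L2} for $t\ge t_0$. Assume that $\int\alpha+\int\zeta=0$ and $\|f(t)\|_{L^1}\le A_1e^{-\mu_1(t-t_0)}$ with $\mu_1>0$. Then
\[
n(t)\le C\,(n(t_0)+A_1)\,e^{-\mu(t-t_0)},
\]
where $C,\mu>0$ depend on $a,b,f$ only through $A$ and $\mu_1$.
\end{lemma}

\begin{proof}
For $f=0$ both systems are cooperative and conserve $\int\alpha+\int\zeta$. They therefore preserve positivity and do not increase $n$.

Consider a nonnegative solution with $f=0$ starting at time $s$. Since $\frac d{dt}\int\zeta\ge-C\int\zeta$, we have $\int\zeta(t)\ge c\int\zeta(s)$ on $[s,s+1]$. The function $\delta_u\pa_\nu\alpha-j\alpha+A\alpha$ is nonnegative on $\G(t)$, and its integral is at least $k_-\int\zeta(t)$. The lower bound for the Green function gives
\[
\alpha(s+2,\cdot)\ge c\Big(\int\alpha(s)+\int\zeta(s)\Big).
\]
A datum of total mass zero is the difference of two nonnegative data, each of mass $n(s)/2$. At time $s+2$ the bulk components of both are at least $cn(s)/2$, and this common part cancels. By positivity and the mass balance, the source contributes at most $2\int\|f\|_{L^1}\,dt$. Hence
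\[
n(s+2)\le(1-c)\,n(s)+2\int_s^{s+2}\|f\|_{L^1}\,dt ,
\]
and iteration proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sync}}
Let $(\alpha,\beta,\zeta)=\xi_1-\xi_2$ be the difference of two solutions, and let $t\ge1$. By Lemma \ref{lem:bound} and interpolation, it suffices to prove decay in $L^1$ or in $L^2$. We have
\begin{equation}\label{dr}
r_1-r_2=k_-\zeta-k_+w_1\alpha-k_+u_2\beta .
\end{equation}

\step{Step 1. Equal diffusivities.}
If $\delta_w=\delta_z$, then $\sigma=\beta+\zeta$ has mean zero and solves $\LL_z\sigma=0$. The lower bound for the Green function and the cancellation argument above show that $\|\sigma\|_{L^1}$ decays exponentially. By \eqref{dr}, the pair $(\alpha,\zeta)$ solves \eqref{L1} with
\[
a=k_+w_1,\qquad b=k_-+k_+u_2,\qquad f=-k_+u_2\sigma .
\]
Lemmas \ref{lem:bound} and \ref{lem:doeblin} give (i).

\step{Step 2. The entropy balance.}
Let $h\in C^2$ and $P(s)=sh'(s)-h(s)$. If $\LL_uf=0$ and $\delta_u\pa_\nu f-jf=g$ on $\G(t)$, the transport formula gives
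\begin{equation}\label{T1}
\frac d{dt}\intO h(f)=-\delta_u\intO h''(f)|\na f|^2+\intG h'(f)g-\intO P(f)\na\cdot\VV_\Om+\intG P(f)j .
\end{equation}
If $\LL_\bullet f=g$ on $\G(t)$, it gives
\begin{equation}\label{T2}
\frac d{dt}\intG h(f)=-\delta_\bullet\intG h''(f)|\naG f|^2+\intG h'(f)g-\intG P(f)\naG\cdot\VV_\G .
\end{equation}
Taking $h=1$, we see that volume and area change at a rate $O(\kappa)$. So $\xi_e$ stays in a compact subset of $(0,\infty)^3$, and $|\xi_e'|\le C\kappa$.

Now take $h(s)=s\log s-s$ and define
\[
E[\xi]=\intO h(u)+\intG\Big(h(w)+h(z)+z\log\frac{k_-}{k_+}\Big),\qquad H=E[\xi]-E[\xi_e].
\]
By \eqref{mass} and \eqref{equi}, $H$ is the sum of $\int(u\log(u/u_e)-u+u_e)$ and the same expressions for $w$ and $z$. By Lemma \ref{lem:bound} it is comparable to $\|\xi-\xi_e\|_{L^2}^2$, and also $r\log(k_-z/(k_+uw))\ge cr^2$. Thus \eqref{T1} and \eqref{T2} yield
\[
H'\le-cD+C\kappa,\qquad D=\|\na u\|_{L^2}^2+\|\naG w\|_{L^2}^2+\|\naG z\|_{L^2}^2+\|r\|_{L^2}^2 .
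\]
By the Poincar\'e and trace inequalities, $D$ controls $\|\xi-\bar\xi\|_{L^2}^2+(k_-\bar z-k_+\bar u\bar w)^2$. The conservation laws make $\bar u$ and $\bar w$ decreasing affine functions of $\bar z$. Since both are nonnegative,
\[
|k_-\bar z-k_+\bar u\bar w|\ge k_-|\bar z-z_e|\ge c\,|\bar\xi-\xi_e| .
\]
Hence $D\ge cH$, and Gronwall's inequality gives \eqref{track}. The last assertion of (ii) follows by interpolation.

\step{Step 3. Small compression.}
Let $\eta>0$. If $\kappa_0$ is small and $\limsup\kappa<\kappa_0$, then \eqref{track} provides a time, independent of the data, after which $\kappa+\|\xi_i-\xi_e\|_\infty\le\eta$ for $i=1,2$. Put
\[
Q=\frac12\intO\frac{\alpha^2}{u_e}+\frac12\intG\Big(\frac{\beta^2}{w_e}+\frac{\zeta^2}{z_e}\Big),\qquad q=\frac\zeta{z_e}-\frac\alpha{u_e}-\frac\beta{w_e}.
\]
By \eqref{dr}, $r_1-r_2=k_-z_eq+O(\eta)(|\alpha|+|\beta|)$. Using \eqref{T1} and \eqref{T2} with $h(s)=s^2/2$, we get
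\[
Q'\le-c\big(\|\na\alpha\|_{L^2}^2+\|\naG\beta\|_{L^2}^2+\|\naG\zeta\|_{L^2}^2+\|q\|_{L^2}^2\big)+C\eta\|(\alpha,\beta,\zeta)\|_{H^1}^2 .
\]
Since $\bar\alpha=-\bar\zeta|\G(t)|/|\Om(t)|$ and $\bar\beta=-\bar\zeta$, the quantity $\bar\zeta/z_e-\bar\alpha/u_e-\bar\beta/w_e$ controls all three means. So the first bracket controls $\|(\alpha,\beta,\zeta)\|_{H^1}^2$. For small $\eta$ we obtain $Q'\le-cQ$, which completes the proof.\qed

\section{Universality}\label{sec:univ}
From now on $\Om=\Om_0$, $\G=\G_0$, $d\ge2$ and $\delta_w\ne\delta_z$. In Subsections \ref{ss:stab}--\ref{ss:label} we enlarge, step by step, the class of maps which vibrations can approximate. The limits are taken one after another, so no estimate needs to be uniform in the parameters of another step. In Subsections \ref{ss:signal} and \ref{ss:proof} we show that the enlarged class approximates $\iota\circ F\circ\ell$.

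\subsection{Stability of period maps}\label{ss:stab}
Let $Y$ be a Banach space. For $k\in\mathbb N\cup\{\infty\}$ and $\xi_0\in X$, consider the equation
\begin{equation}\label{volt}
y(t)=E_k(t)\xi_0+\int_0^t\NN_k(t,s,y(s))\,ds,\qquad0<t\le T .
\end{equation}
The operators $E_k(t):X\to Y$ are linear and uniformly bounded. Each $\NN_k(t,s,\cdot)$ is a polynomial map of $Y$ of degree at most two, whose coefficients have norm at most $C(t-s)^{-1/2}$, uniformly in $k$. The dependence on $s<t$ is piecewise continuous.

By the contraction principle there is a unique local solution $y_k(\cdot;\xi_0)$. It depends smoothly on $\xi_0$ and continues as long as it stays bounded. A bounded set of data is \emph{admissible} for an equation if the corresponding solutions exist up to time $T$ and are uniformly bounded.

\begin{lemma}\label{lem:stab}
Assume that there is a finite set $I\subset(0,T)$ such that, for all $s<t$ in $(0,T]\setminus I$ and every set $\BB$ admissible for $k=\infty$,
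\[
\|E_k(t)-E_\infty(t)\|\to0,\qquad\sup_{\xi_0\in\BB}\big\|(\NN_k-\NN_\infty)(t,s,y_\infty(s;\xi_0))\big\|\to0 .
\]
Then every such $\BB$ is admissible for large $k$, and $y_k(T;\cdot)\to y_\infty(T;\cdot)$ in $C^1(\BB)$.
\end{lemma}

\begin{proof}
Let $\xi_0\in\BB$, $\|\xi_0'-\xi_0\|\le1$ and $y=y_\infty(\cdot;\xi_0)$. The defect
\[
\eta(t)=\Big\|y(t)-E_k(t)\xi_0'-\int_0^t\NN_k(t,s,y(s))\,ds\Big\|
\]
is uniformly bounded. The error $e=\|y_k(\cdot;\xi_0')-y\|$ satisfies $e\le\eta+g$, with the continuous function
\[
g(t)=C\int_0^t(t-s)^{-1/2}(e+e^2)(s)\,ds .
\]
As long as $g\le1$, H\"older's inequality gives $g(t)\le C\|\eta\|_{L^3(0,T)}+C\int_0^t(t-s)^{-1/2}g(s)\,ds$. By the singular Gronwall inequality, if $\|\eta\|_{L^3}$ is small, then the solution exists up to $T$ and
\begin{equation}\label{err}
e(t)\le\eta(t)+C\|\eta\|_{L^3(0,T)} .
\end{equation}
Taking $k=\infty$, we see that a uniform neighbourhood $\BB'$ of $\BB$ is admissible for $k=\infty$.

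Now apply \eqref{err} on $\BB'$ with $\xi_0'=\xi_0$. Along any sequence of data in $\BB'$, dominated convergence gives $\eta(t)\to0$ for $t\notin I$ as $k\to\infty$. Hence the $y_k$ are uniformly bounded on $\BB'$ for large $k$, and $y_k(T;\cdot)\to y_\infty(T;\cdot)$ uniformly on $\BB'$. Differentiating \eqref{volt} twice and using Gronwall's inequality bounds the second derivatives on $\BB'$ uniformly in $k$. By Taylor's formula, the first derivatives converge uniformly on $\BB$.
\end{proof}

Let $U(t)$ be the Neumann semigroup of $\delta_u\Delta$ on $C(\overline\Om)$, let $G(t,x,y)$ be its kernel, and put $W(t)g=\int_\G G(t,\cdot,y)g(y)$. Then $\|W(t)g\|_\infty\le C(1+t^{-1/2})\|g\|_\infty$.

A \emph{transport law} on $[0,T]$ is a pair of uniformly bounded, piecewise continuous families $S_w(t,s)$, $S_z(t,s)$, $0\le s<t\le T$, of linear operators on $C(\G)$. It defines an equation of the form \eqref{volt}, namely
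\begin{equation}\label{mild}
\xi(t)=\big(U(t)u_0,\,S_w(t,0)w_0,\,S_z(t,0)z_0\big)+\int_0^t\big(W(t-s),\,S_w(t,s),\,-S_z(t,s)\big)\,r(s)\,ds .
\end{equation}
The law of a vibration consists of the propagators of $\pa_tf+\naG\cdot(\VV_\G f)=\delta_\bullet\DG f$. For this law \eqref{mild} is the system \eqref{sys}.

We say that laws $S^k$ \emph{converge} to $S$ if they are uniformly bounded and there is a finite set $I\subset(0,T)$ such that $S^k_\bullet(t,s)\to S_\bullet(t,s)$ in operator norm for all $s<t$ in $[0,T]\setminus I$. A law is \emph{realisable} if the following holds for every admissible set $\BB$ and every $\eps>0$. There is a $T$-periodic vibration of amplitude at most $\eps$ for which $\BB$ is admissible, and whose period map is $\eps$-close in $C^1(\BB)$ to the time-$T$ map of \eqref{mild}. By Lemma \ref{lem:stab},
\begin{equation}\label{closed}
\textit{a limit of realisable laws is realisable.}
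\end{equation}

\subsection{Drifts generated by travelling waves}
We begin with a linear perturbation estimate.

\begin{lemma}\label{lem:pert}
Let $L=\delta\DG+\mathbf b\cdot\naG$ and $\wt L=L+e_2:\na^2+e_1\cdot\naG$ have smooth coefficients on $[0,T]\times\G$, where $\na^2$ is the covariant Hessian. Put $\eta=\sup_t\|(e_1,e_2)(t)\|_{C^{1/4}(\G)}$. If $\eta$ is small, the propagators of $\pa_tf=L^*f$ and $\pa_tf=\wt L^*f$ on $C(\G)$ satisfy $\|\wt S(t,s)-S(t,s)\|\le C\eta$. The constant $C$ and the smallness threshold depend only on $L$ and $T$.
\end{lemma}

\begin{proof}
Let $f,\wt f$ be the solutions with the same smooth datum $f_0$ at time $s$. Then
\[
\wt f(t)-f(t)=\int_s^tS(t,\sigma)g(\sigma)\,d\sigma,\qquad g=\operatorname{div}\operatorname{div}(e_2\wt f)-\operatorname{div}(e_1\wt f).
\]
The Gaussian bounds give $\|\na^mS(t,\sigma)\operatorname{div}^l\|_{L^\infty\to L^\infty}\le C(t-\sigma)^{-(m+l)/2}$. Splitting $e_2\wt f$ into its mollification at scale $\sqrt{t-\sigma}$ and a remainder, we get
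\[
\|\na^mS(t,\sigma)g(\sigma)\|_\infty\le C\eta\,(t-\sigma)^{-7/8-m/2}\|\wt f(\sigma)\|_{C^{1/4}},\qquad m=0,1 .
\]
Define $[f]=\sup_t\big(\|f(t)\|_\infty+(t-s)^{1/8}\|f(t)\|_{C^{1/4}}\big)$. For all $h>0$,
\[
\int_s^t(t-\sigma)^{-7/8}\min\{1,h(t-\sigma)^{-1/2}\}(\sigma-s)^{-1/8}\,d\sigma\le C\min\{1,h^{1/4}(t-s)^{-1/8}\},
\]
as one sees by splitting at $\sigma=(s+t)/2$. This bounds the increments of $\wt f-f$ over distance $h$ and, with $h=\infty$, its supremum. Therefore $[\wt f-f]\le C\eta[\wt f]$. Since $[f]\le C\|f_0\|_\infty$ and $[\wt f]<\infty$, the claim follows by absorption.
\end{proof}

Call a vector field on $\G$ \emph{elementary} if it has the form $Z=g^2\pa_1$ in a chart $(x_1,\dots,x_d)$ with $|\naG x_1|=1$, where $g$ is smooth and compactly supported in the chart. Geodesic polar coordinates give such charts. Define
\[
\gamma(\delta,\omega)=-\frac{\omega\delta^2}{2(\omega^2+\delta^2)} .
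\]

\begin{lemma}[Stokes drift]\label{lem:stokes}
Take finitely many elementary fields $Z_i$, numbers $\omega_i\in\R$, and functions $b_i\in C_c^\infty(0,T)$ supported in disjoint intervals. Then the propagators of
\[
\pa_tf+\naG\cdot\Big(f\sum_i\gamma(\delta_\bullet,\omega_i)\,b_i(t)^2Z_i\Big)=\delta_\bullet\DG f,\qquad\bullet\in\{w,z\},
\]
form a realisable law $S$.
\end{lemma}

\begin{proof}
The construction is made separately on each of the disjoint intervals, so we drop the index $i$. Put $a(t,x)=b(t)g(x)$ and $\theta=x_1/\eps-\omega t/\eps^2$. For small $\eps$ define a vibration by
\[
\Psi_t^{-1}(x)=\big(x_1+\eps^{3/2}a\sin\theta,\ x_2,\dots,x_d\big),
\]
extended by the identity outside the chart. Its amplitude is $O(\eps^{1/2})$. By \eqref{closed}, it suffices to show that its law $S^\eps$ converges to $S$.

Write $O_*$ for any smooth function, supported in a fixed compact subset of the chart, which is bounded by $C\eps^{1/2}$ and whose spatial gradient is bounded by $C\eps^{-1/2}$. Such a function has $C^{1/4}$ norm $O(\eps^{1/4})$. The velocity is $\VV_\G=v\pa_1$, where $(\pa_t+v\pa_1)(x_1+\eps^{3/2}a\sin\theta)=0$. Hence
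\[
v=\eps^{-1/2}\omega a\cos\theta-\omega a^2\cos^2\theta+O_* .
\]

Fix $\delta\in\{\delta_w,\delta_z\}$ and let $\mathcal A=\pa_t+v\pa_1+\delta\DG$. For $2\pi$-periodic functions $\psi_1,\psi_2$, consider the diffeomorphism
\[
\Xi_t(x)=\big(x_1+\eps^{3/2}a\psi_1(\theta)+\eps^2a^2\psi_2(\theta),\ x_2,\dots,x_d\big),
\]
with components $\Xi^1,\dots,\Xi^d$. Since $|\naG x_1|=1$,
\begin{align*}
\mathcal A\Xi^1=\delta\DG x_1&+\eps^{-1/2}a\big(\delta\psi_1''-\omega\psi_1'+\omega\cos\theta\big)\\
&+a^2\big(\delta\psi_2''-\omega\psi_2'+\omega\psi_1'\cos\theta-\omega\cos^2\theta\big)+O_* .
\end{align*}
The first bracket vanishes for the choice
\[
\psi_1'=\frac{\omega^2\cos\theta-\omega\delta\sin\theta}{\omega^2+\delta^2}.
\]
The mean of $\omega\psi_1'\cos\theta-\omega\cos^2\theta$ over a period is then $\gamma=\gamma(\delta,\omega)$. The operator $\delta\pa_\theta^2-\omega\pa_\theta$ is invertible on periodic functions of mean zero, so we can choose $\psi_2$ to make the second bracket equal to $\gamma$. Thus
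\begin{equation}\label{coef}
\begin{gathered}
\mathcal A\Xi^1=\delta\DG x_1+\gamma a^2+O_*,\qquad\mathcal A\Xi^i=\delta\DG x_i\quad(i\ge2),\\
\naG\Xi^i\cdot\naG\Xi^l=\naG x_i\cdot\naG x_l+O_* .
\end{gathered}
\end{equation}

Let $f$ solve $\pa_tf+\naG\cdot(\VV_\G f)=\delta\DG f$. For $\varphi\in C^\infty(\G)$ we have $\frac d{dt}\int f\,(\varphi\circ\Xi_t)=\int f\,\mathcal A(\varphi\circ\Xi_t)$. So $\wt f=(\Xi_t)_*f$ solves $\pa_t\wt f=\wt L^*\wt f$, where
\[
(\wt L\varphi)\circ\Xi_t=\delta\sum_{i,l}(\naG\Xi^i\cdot\naG\Xi^l)\,(\pa_{il}\varphi)\circ\Xi_t+\sum_i(\mathcal A\Xi^i)\,(\pa_i\varphi)\circ\Xi_t .
\]
We have $\|\Xi_t-\Id\|_{C^1}\le C\eps^{1/2}$. By \eqref{coef}, the coefficients of $\wt L$ therefore differ by $O_*$ from those of $L=\delta\DG+\gamma a^2\pa_1$. Lemma \ref{lem:pert} gives
\[
S^\eps_\bullet(t,s)=(\Xi_t^{-1})_*\,S_\bullet(t,s)\,(\Xi_s)_*+O(\eps^{1/4})
\]
in operator norm. These operators are uniformly bounded. For $s<t$ they converge in norm to $S_\bullet(t,s)$, because the latter has a continuous kernel and $\Xi_t\to\Id$ in $C^1$.
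\end{proof}

\subsection{Independent rearrangements of the two species}
A \emph{gate} is an operator on $C(\G)$ of one of two types. It is either a push-forward $\Theta_*$ with $\Theta\in\Diff$, or an operator
\begin{equation}\label{markov}
Pf=\sum_i\Big(\int_{C_i}f\Big)g_i,
\end{equation}
where $(C_i)$ is a finite Borel partition of $\G$ and the $g_i$ are profiles. In a \emph{pulsed law}, $S_w$ and $S_z$ follow the heat semigroups of $\delta_w\DG$ and $\delta_z\DG$, except at finitely many times $t_i\in(0,T)$. At each of these times one gate is applied to $w$ and another one to $z$.

\begin{lemma}\label{lem:gates}
Every pulsed law is realisable.
\end{lemma}

\begin{proof}
\step{Step 1. Weak approximation of the gates suffices.}
Replace each gate $P$, acting at time $t_i$, by an evolution on $[t_i,t_i+h_k]$, where $0\le h_k\to0$. Assume that the propagators of these evolutions are uniformly bounded, and that their total effects $P_k$ satisfy
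\begin{equation}\label{weak}
\int_\G g\,P_kf\to\int_\G g\,Pf\qquad\text{for all }f,g\in C(\G).
\end{equation}
For $\sigma,\sigma'>0$, the kernels of $e^{\sigma\DG}P_ke^{\sigma'\DG}$ are equicontinuous and converge pointwise, so these operators converge in norm. If $s,t\notin\{t_i\}$, then every $P_k$ in the propagator from $s$ to $t$ stands between two heat operators. Hence the modified laws converge to the pulsed law.

\step{Step 2. Diffeomorphisms.}
In Lemma \ref{lem:stokes}, take $b(t)^2=h^{-1}b_0((t-t_i)/h)^2$ with $b_0\in C_c^\infty(0,1)$ and $\int b_0^2=c_0$. By the maximum principle, the propagators over $[t_i,t_i+h]$ are bounded by $\exp(c_0|\gamma|\,\|\naG\cdot Z\|_\infty)$. Testing with a smooth solution of the transport equation, we see that diffusion contributes $O(h)$. So, as $h\to0$, \eqref{weak} holds for the push-forwards by the flow maps
\[
\exp\big(c_0\gamma(\delta_w,\omega)Z\big)\quad\text{for }w,\qquad\exp\big(c_0\gamma(\delta_z,\omega)Z\big)\quad\text{for }z .
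\]
In the same way, several consecutive waves give the compositions of such pairs.

The vector $(\gamma(\delta_w,\omega),\gamma(\delta_z,\omega))$ is odd in $\omega$. Its values at $\omega=1$ and $\omega=2$ are linearly independent, because
\[
(1+\delta_z^2)(4+\delta_w^2)-(1+\delta_w^2)(4+\delta_z^2)=3(\delta_z^2-\delta_w^2)\ne0 .
\]
Using the frequencies $\pm1,\pm2$, we therefore obtain $(\exp(sZ),\exp(s'Z))$ for all $(s,s')\in\R^2$. Hence we obtain every pair of elements of the group $\mathcal G$ generated by the flows of elementary fields.

Near any point of $\G$, the radial fields of $d$ suitable polar charts form a frame. A smooth compactly supported coefficient $c$ equals $\frac14(c+\psi)^2-\frac14(c-\psi)^2$, where $\psi$ is a cut-off function equal to one on its support. By a partition of unity, every smooth vector field is thus a finite linear combination of elementary fields. Every element of $\Diff$ is the time-one map of a time-dependent field, so the Lie--Trotter formula shows that $\mathcal G$ is $C^1$-dense in $\Diff$. Convergence in $C^1$ implies \eqref{weak} with uniform bounds. By Step 1 and \eqref{closed}, pulsed laws with gates of the first type are realisable.

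\step{Step 3. Gates of the second type.}
It remains to approximate \eqref{markov}, in the sense of \eqref{weak}, by uniformly bounded push-forwards. By a preliminary approximation we may assume that $g_i>0$. Moser's theorem \cite{Mos65} gives $\Theta\in\Diff$ with $\Theta_*1=P1$. The operator $P'=\Theta_*^{-1}P$ has a bounded nonnegative kernel, preserves integrals, and satisfies $P'1=1$. It suffices to approximate $P'$ by area-preserving diffeomorphisms.

Let $\eta>0$. Up to a null set, divide $\G$ into finitely many disjoint open sets $O_i$ of diameter at most $\eta$, each lying in a positively oriented area-preserving chart. The matrix $m_{il}=\int_{O_i}P'\mathbf 1_{O_l}$ has row sums $|O_i|$ and column sums $|O_l|$. Put $n_{il}=\lfloor(1-\eta)m_{il}h^{-d}\rfloor$. For small $h$ we can choose $\sum_in_{il}$ disjoint closed coordinate cubes of side $h$ in each $O_l$, called sources. Independently, we can choose $\sum_ln_{il}$ such cubes in each $O_i$, called targets. Match sources with targets by translations in coordinates, so that $n_{il}$ cubes go from $O_l$ to $O_i$.

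Since $d\ge2$, the complement of finitely many disjoint closed discs in $\G$ is connected. The disc theorem \cite[Chapter 8, Theorem 3.1]{Hir76} says that two equally oriented embeddings of a disc in a connected manifold differ by a compactly supported isotopy. Enclose the cubes in slightly larger discs and apply this to one disc after another. We obtain $\Theta'\in\Diff$ which agrees with the chosen translations near all the sources.

The area form and its pull-back by $\Theta'$ agree near the sources and have the same integral. Moser's argument, with compact support in the connected complement of the sources, corrects $\Theta'$ to an area-preserving element of $\Diff$ without changing it on the sources.

The matrices $m_{il}$ and $m'_{il}=|O_l\cap\Theta'^{-1}(O_i)|$ both have total sum $|\G|$, and both dominate $n_{il}h^d$. So $\sum|m_{il}-m'_{il}|\le4\eta|\G|$ for small $h$. As $\eta\to0$, the uniform continuity of $f$ and $g$ gives $\int g\,\Theta'_*f\to\int g\,P'f$.
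\end{proof}

\subsection{Labelled receptors}\label{ss:label}
A \emph{protocol} consists of the following data:
\begin{itemize}
\item a finite set $\Lambda$ of labels, and a Borel partition $(\G_\lambda)_{\lambda\in\Lambda}$ of $\G$, whose members may be empty;
\item a division of $[0,T]$ into phases of equal length $L$, and profiles $\phi_\lambda(t),\chi_\lambda(t)$ which are constant in time during each phase;
\item two column-stochastic $\Lambda\times\Lambda$ matrices for each change of phase;
\item output profiles $e_\lambda$.
\end{itemize}
Given $\xi_0\in X$, start from $u(0)=u_0$, $w_\lambda(0)=\int_{\G_\lambda}w_0$ and $z_\lambda(0)=\int_{\G_\lambda}z_0$. During each phase solve
\begin{equation}\label{lab}
\begin{gathered}
\pa_tu=\delta_u\Delta u,\qquad\delta_u\pa_\nu u=\sum_\lambda r_\lambda\ \text{ on }\G,\qquad\frac{dw_\lambda}{dt}=-\frac{dz_\lambda}{dt}=\int_\G r_\lambda,\\
r_\lambda=k_-z_\lambda\chi_\lambda-k_+u\,w_\lambda\phi_\lambda .
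\end{gathered}
\end{equation}
At each change of phase, apply the first matrix to $(w_\lambda)$ and the second to $(z_\lambda)$. The \emph{output} is
\[
\mathcal Q(\xi_0)=\Big(u(T),\ \sum_\lambda w_\lambda(T)e_\lambda,\ \sum_\lambda z_\lambda(T)e_\lambda\Big).
\]
For data in $X_M$ the solution is nonnegative, both masses are conserved, and $\sum r_\lambda$ is bounded above. So all bounded subsets of $X_M$ are admissible.

\begin{proposition}\label{pro:protocol}
For every protocol, every bounded set $\BB\subset X_M$ and every $\eps>0$, there is a vibration of amplitude at most $\eps$ with $\|\PP-\mathcal Q\|_{C^1(\BB)}\le\eps$.
\end{proposition}

\begin{proof}
Let $A_\bullet(t,s)$ be the ordered product of the matrices applied to the species $\bullet$ during $(s,t]$.

\step{Step 1. Separated profiles.}
Assume first that there is a Borel partition $(C_\lambda)$ such that $\phi_\lambda(t)$ and $\chi_\lambda(t)$ are supported in $C_\lambda$ for all $t$. Define maps between $C(\G)$ and $\R^\Lambda$ by
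\begin{gather*}
\mathsf m(0)f=\Big(\int_{\G_\lambda}f\Big)_\lambda,\qquad\mathsf m(s)f=\Big(\int_{C_\lambda}f\Big)_\lambda\quad(s>0),\\
\mathsf e_w(t)y=\sum y_\lambda\phi_\lambda(t),\quad\mathsf e_z(t)y=\sum y_\lambda\chi_\lambda(t)\quad(t<T),\qquad\mathsf e_\bullet(T)y=\sum y_\lambda e_\lambda .
\end{gather*}
Consider the law $S_\bullet(t,s)=\mathsf e_\bullet(t)A_\bullet(t,s)\mathsf m(s)$. For $0<t<T$, the solution of \eqref{mild} has the form $w=\sum w_\lambda\phi_\lambda$, $z=\sum z_\lambda\chi_\lambda$. Moreover $\int_{C_\lambda}r=\int_\G r_\lambda$. So \eqref{mild} reduces to \eqref{lab}, and its time-$T$ map is $\mathcal Q$.

Let $\tau=L/k$. Define a pulsed law by applying, at the times $t=\tau,2\tau,\dots,T-\tau$, the gates
\[
\mathsf e_\bullet(t)\,A_\bullet(t,t-\tau)\,\mathsf m(t-\tau),
\]
with $\mathsf e_\bullet(T)$ in place of $\mathsf e_\bullet(T-\tau)$ in the last one. These gates have the form \eqref{markov}. By the support condition, $\int_{C_\mu}\DG\phi_\lambda=\int_{C_\mu}\DG\chi_\lambda=0$ for all $\lambda,\mu$. Hence, for $0<t<T$, the stochastic matrix $\mathsf m(t)e^{\tau\delta_\bullet\DG}\mathsf e_\bullet(t)$ equals $\Id+O(\tau^2)$. A propagator contains at most $T/\tau$ such factors, so deleting them causes an error $O(\tau)$.

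At the two ends of the product we use that $e^{\sigma\DG}\mathsf e_\bullet(t)\to\mathsf e_\bullet(t)$ and $\mathsf m(s)e^{\sigma\DG}\to\mathsf m(s)$ in norm as $\sigma\to0$. The second limit holds because $e^{\sigma\DG}\mathbf 1_C\to\mathbf 1_C$ in $L^1$ for every Borel set $C$. The pulsed laws are uniformly bounded, since the inner factors are stochastic matrices. Thus they converge to $S$ as $k\to\infty$. By Lemma \ref{lem:gates} and \eqref{closed}, $S$ is realisable.

\step{Step 2. General profiles.}
Cut $\G$ into cells of diameter at most $1/k$, and cut each cell into $|\Lambda|$ pieces of equal area with null boundaries. Let $C_\lambda^k$ consist of one piece of each cell. Smoothing the indicator functions from inside, we obtain smooth functions $0\le\sigma_\lambda^k\le|\Lambda|$, supported in $C_\lambda^k$, which tend to $1$ weakly-$*$ in $L^\infty(\G)$. Replace $\phi_\lambda$ by $\sigma_\lambda^k\phi_\lambda/\int\sigma_\lambda^k\phi_\lambda$, and do the same for $\chi_\lambda$. The new profiles are separated and uniformly bounded, and they converge weakly-$*$ to the given ones.

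All these protocols have the form \eqref{volt} in $Y=C(\overline\Om)\times\R^\Lambda\times\R^\Lambda$. The operators $E_k$ do not depend on $k$, and
\[
\NN_k(t,s,\cdot)=\Big(W(t-s)\sum_\lambda r^k_\lambda,\ \ A_w(t,s)\Big(\int_\G r^k_\lambda\Big)_\lambda,\ \ -A_z(t,s)\Big(\int_\G r^k_\lambda\Big)_\lambda\Big),
\]
where $r_\lambda^k$ is formed with the new profiles. Fix $0<s<t$ and an admissible set for the given protocol. The functions $u(s)$ are precompact in $C(\overline\Om)$, since they come from solutions of the heat equation with bounded data and bounded flux. The kernel of $W(t-s)$ is continuous. Bounded weak-$*$ convergence is uniform on compact sets of test functions, so the hypothesis of Lemma \ref{lem:stab} holds. The outputs therefore converge to $\mathcal Q$ in $C^1(\BB)$, and Step 1 applies to each of them.
\end{proof}

\subsection{Signalling through the ligand}\label{ss:signal}
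We shall use only two profiles $\phi$ and $\chi$ during the phases. In each phase a subset $\Lambda'\subset\Lambda$ of the labels is \emph{marked}, and we take
\begin{equation}\label{marked}
\phi_\lambda=\phi\ \text{ for all }\lambda,\qquad\chi_\lambda=\chi\ \text{ for }\lambda\in\Lambda',\qquad\chi_\lambda=\phi\ \text{ for }\lambda\notin\Lambda' .
\end{equation}
The label masses $m_\lambda=w_\lambda+z_\lambda$ and the marked fraction $s=M_2^{-1}\sum_{\lambda\in\Lambda'}m_\lambda$ are constant during the phase. Let $\mathcal Y_R$ be the set of nonnegative states $(u,(w_\lambda),(z_\lambda))$ with
\[
\|u\|_\infty\le R,\qquad\int_\Om u+\sum z_\lambda=M_1,\qquad\sum m_\lambda=M_2 .
\]

\begin{lemma}\label{lem:signal}
There are profiles $\phi,\chi$ and smooth maps $s\mapsto p(s)\in(0,1)$ and $s\mapsto u_s\in C(\overline\Om)$, defined near $[0,1]$, with
\[
p(0)=p_e,\qquad u_s\big|_{s=0}=u_e,\qquad u_s>0,\qquad p'(s)\ne0,
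\]
such that the following holds for all $\Lambda'\subset\Lambda$ and all $R$. As $L\to\infty$, the time-$L$ map of \eqref{lab}, \eqref{marked} converges in $C^1(\mathcal Y_R)$ to
\begin{equation}\label{relax}
(u,(w_\lambda),(z_\lambda))\longmapsto\big(u_s,\ ((1-p(s))m_\lambda),\ (p(s)m_\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1. Choice of the profiles.}
Put $c_p=k_+M_2(1-p)$ for $0<p<1$. Given a positive profile $\phi$, let $h$ solve
\[
-\delta_u\Delta h=1\ \text{ in }\Om,\qquad\delta_u\pa_\nu h+c_{p_e}\phi h=0\ \text{ on }\G .
\]
Suppose that $h$ is constant on $\G$. The constant is nonzero, because $c_{p_e}\int\phi h=|\Om|$. So $\phi$ is a multiple of $\pa_\nu h_0$, where $-\delta_u\Delta h_0=1$ and $h_0=0$ on $\G$. This happens for at most one profile. Fix any other positive profile $\phi$, and put $g=h|_\G-|\G|^{-1}\int_\G h$, so that $g\not\equiv0$.

Let $v_p$ be the harmonic function with $\delta_u\pa_\nu v_p+c_p\phi v_p=g$ on $\G$. It depends smoothly on $p$. Integration over $\G$ and Green's formula give
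\begin{equation}\label{green}
\int_\G\phi v_p=0,\qquad\int_\Om v_{p_e}=\int_\G hg=\int_\G g^2>0 .
\end{equation}
We take $\chi=\phi+\eta g$, where $\eta>0$ is small.

\step{Step 2. Stationary states.}
Consider the state
\[
u^*=\frac{k_-p}{k_+(1-p)}+k_-M_2\,p\,\eta s\,v_p,\qquad w_\lambda^*=(1-p)m_\lambda,\qquad z^*_\lambda=p\,m_\lambda .
\]
By \eqref{green}, $\int_\G r_\lambda=0$ for every $\lambda$. Moreover
\[
\sum_\lambda r_\lambda=k_-M_2\,p\,\eta s\,(g-c_p\phi v_p)=\delta_u\pa_\nu u^* .
\]
So the state is stationary. It has ligand mass $M_1$ if and only if
\[
\frac{k_-|\Om|\,p}{k_+(1-p)}+M_2p+k_-M_2\,p\,(\eta s)\int_\Om v_p=M_1 .
\]
For $\eta s=0$ this holds at $p=p_e$. At that point the derivative of the left side in $p$ is positive, and by \eqref{green} so is its derivative in $\eta s$. The implicit function theorem gives a smooth solution $p=\pi(\eta s)$ with $\pi'(0)<0$. We fix $\eta$ so small that $\chi>0$, and that $p(s)=\pi(\eta s)$ and $u_s=u^*$ have the stated properties.

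\step{Step 3. Convergence.}
For data in $\mathcal Y_R$, the function $u$ is bounded uniformly in time. Indeed, its flux is bounded above, which bounds $u$ for $t\le1$ and gives $u(t+1)\le U(1)u(t)+C\le CM_1+C$.

The differences $\alpha=u-u^*$ and $\zeta_\lambda=z_\lambda-z_\lambda^*$ have total mass zero. They solve \eqref{L2} with
\[
a_\lambda=k_+w_\lambda\phi,\qquad b_\lambda=k_-\chi_\lambda+k_+u^*\phi,\qquad f_\lambda=0 .
\]
By Lemma \ref{lem:doeblin} they decay exponentially in $L^1$, uniformly on $\mathcal Y_R$. Since $a_\lambda\ge0$, the comparison principle gives, for any solution of \eqref{L2},
\begin{equation}\label{up}
\|\alpha(t+1)\|_\infty\le C\|\alpha(t)\|_{L^1}+C\sup_{[t,t+1]}\big(|\zeta|+\|f\|_\infty\big).
\end{equation}
So the decay also holds in the supremum norm.

Now let a prime denote the derivative with respect to the data, in a unit direction which preserves both masses. Then
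\[
r_\lambda'=(k_-\chi_\lambda+k_+u\phi)z_\lambda'-k_+w_\lambda\phi\,u'-k_+u\phi\,m_\lambda',
\]
and the same formula holds for the stationary states. Hence $\alpha=u'-(u^*)'$ and $\zeta_\lambda=z_\lambda'-(z_\lambda^*)'$ have total mass zero and solve \eqref{L2} with
\begin{gather*}
a_\lambda=k_+w_\lambda\phi,\qquad b_\lambda=k_-\chi_\lambda+k_+u\phi,\\
f_\lambda=-k_+\phi\,\big[(u-u^*)(w_\lambda^*)'+(w_\lambda-w_\lambda^*)(u^*)'\big].
\end{gather*}
We have just shown that $\|f\|_\infty$ decays exponentially. Lemma \ref{lem:doeblin} and \eqref{up} give the uniform convergence of the derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}\label{ss:proof}
In Steps 1--3 we show that, for every fixed $R$, the map $\iota\circ F\circ\ell$ is a limit in $C^1(\BB_R)$ of period maps of vibrations whose amplitudes tend to zero.

\step{Step 1. Preparation of $F$.}
As $\sigma\to0$, we have $e^{\sigma\DG}F\to F$ in $C^1(\mathbb S)$, because $F$ and its partial derivatives have compact range on $\mathbb S$. So we may assume that the values of $F$ near $\mathbb S$ are smooth and positive. We divide them by their integrals, and interpolate with the constant density away from $\mathbb S$. We may thus assume that $F:\R^n\to C(\G)$ is $C^1$ and that all its values are profiles.

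Let $p$ be as in Lemma \ref{lem:signal}. Choose $\vartheta\in C^1(\R)$ with $\vartheta(p(s))=s$ for $s$ near $[0,1]$, and put
\[
\wt F(y)=F(\vartheta(y_1),\dots,\vartheta(y_n)),\qquad y\in[0,1]^n .
\]

\step{Step 2. The protocol.}
Fix $N\in\mathbb N$. A label is a pair $\lambda=(i,c)$, consisting of a group $i\in\{1,\dots,n\}$ and counters $c\in\{0,\dots,N\}^n$. Put $\G_{(i,0)}=\G_i$, and let the other $\G_\lambda$ be empty.

For each $l=1,\dots,n$ in turn, run $N$ phases of the form \eqref{marked} in which the labels with $i=l$ are marked. After each of these phases, the free receptors keep their labels. For the bound receptors, $c_l$ is replaced by $\min\{c_l+1,N\}$. Finish with one phase in which no label is marked. The output profiles are $e_{(i,c)}=\wt F(c/N)$. Denote the output by $\mathcal Q_{N,L}$.

\step{Step 3. The limits $L\to\infty$ and $N\to\infty$.}
Let $R'>R+\max_{0\le s\le1}\|u_s\|_\infty$. The changes of label preserve $\mathcal Y_{R'}$, and so do the phases when $L$ is large. By Lemma \ref{lem:signal} and the chain rule, $\mathcal Q_{N,L}$ converges in $C^1(\BB_R)$ to the map $\mathcal Q_N$ in which every phase is replaced by \eqref{relax}.

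We compute $\mathcal Q_N(\xi_0)$. Groups never change, so the marked fraction during the $l$-th block of phases is $\ell_l=\ell_l(\xi_0)$. After each of these phases, the same proportion $y_l=p(\ell_l)$ of every label has its $l$-th counter increased. So the final label masses are
\[
m_{(i,c)}=M_2\,\ell_i\,B_c(y),\qquad B_c(y)=\prod_{l=1}^n\binom N{c_l}y_l^{c_l}(1-y_l)^{N-c_l}.
\]
The last phase has $s=0$, so it ends with $u=u_e$ and bound fraction $p_e$. Since $\sum_i\ell_i=1$,
\[
\boxed{\ \mathcal Q_N(\xi_0)=\iota\Big(\sum_cB_c(y)\,\wt F(c/N)\Big),\qquad y=\big(p(\ell_1),\dots,p(\ell_n)\big).\ }
\]
The sum is the Bernstein polynomial of $\wt F$, and it converges to $\wt F$ in $C^1([0,1]^n;C(\G))$. Indeed, its partial derivatives are binomial averages of difference quotients of $\wt F$ with step $1/N$, and the binomial weights concentrate at $y$, uniformly in $y$. As $\wt F(y)=F(\ell(\xi_0))$, we conclude that $\mathcal Q_N\to\iota\circ F\circ\ell$ in $C^1(\BB_R)$.

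We choose first $N$, then $L$, and then apply Proposition \ref{pro:protocol}. This proves the claim for fixed $R$.

\step{Step 4. The absorbing set.}
Let $\mathcal S_\tau$ be the time-$\tau$ map of \eqref{sys} at rest. By \eqref{mild} and the strong continuity of the heat semigroups, $\mathcal S_\tau(\xi)\to\xi$ and $D\mathcal S_\tau(\xi)\xi'\to\xi'$ as $\tau\to0$, uniformly for $(\xi,\xi')$ in compact subsets of $X_M\times X$. So we can fix $\tau>0$ with
\[
\|\mathcal S_\tau\circ\iota\circ F\circ\ell-\iota\circ F\circ\ell\|_{C^1(X_M)}\le\eps/2 .
\]
By Lemma \ref{lem:bound} for the domain at rest, there is $R\ge1/\eps$ with $\mathcal S_\tau(X_M)\subset\BB_R$. For this $R$, take a vibration of amplitude at most $\eps$ whose period map $\PP'$ is close to $\iota\circ F\circ\ell$ in $C^1(\BB_R)$.

Append a rest of length $\tau$ to each period. The new period map $\PP=\mathcal S_\tau\circ\PP'$ takes $X_M$ into $\BB_R$. The first two derivatives of $\mathcal S_\tau$ are bounded on bounded subsets of the convex set $X_M$. Hence $\|\PP-\iota\circ F\circ\ell\|_{C^1(\BB_R)}\le\eps$ if $\PP'$ was chosen close enough.\qed

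\begin{remark}[Incompressible fluid without slip]\label{rem:noslip}
Take collar coordinates $(x,\varrho)$ near $\G$, where $\varrho$ is the distance to $\G$, with volume element $m(x,\varrho)\,dx\,d\varrho$. Let $\psi\in C_c^\infty([0,1))$ satisfy $\psi(0)=0$ and $\psi'(0)=1$. For large $k$, the fields
\[
\VV_\Om^k=m^{-1}\big(\psi'(k\varrho)\,\VV_\G-k^{-1}\psi(k\varrho)\,(\naG\cdot\VV_\G)\,\pa_\varrho\big)
\]
are divergence free, equal to $\VV_\G$ on $\G$, uniformly bounded, and supported in $\{\varrho<1/k\}$. They add the term $\int_\Om\na_yG(t-s,\cdot,y)\cdot\VV_\Om^k(s,y)\,u(s,y)$ to the first component of the integrand in \eqref{mild}. As an operator on $u$, this term has norm at most $C(t-s)^{-1/2}$, and it tends to zero for $s<t$. It vanishes during the final rest. By Lemma \ref{lem:stab}, Theorem \ref{thm:univ} remains true with $\VV_\Om=\VV_\Om^k$ for large $k$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}
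Two distinct fixed points of $\PP$ rule out synchronisation. In view of Theorem \ref{thm:sync}(i), it therefore suffices to prove the second part. We follow the usual proof of the persistence of hyperbolic sets \cite[Chapter 18]{KH95}.

\step{Step 1. Period maps are injective.}
We use the backward uniqueness theorem of Lions and Malgrange \cite{LM60}. It applies to evolution equations in Hilbert spaces $V\subset H$ given by a form $a_0(t)+a_1(t)$. The form $a_0$ must be symmetric, $C^1$ in time, and coercive on $V$ up to a multiple of $\|\cdot\|_H^2$, and $a_1$ must satisfy $|a_1(y,\hat y)|\le C\|y\|_V\|\hat y\|_H$.

Take $V=H^1(\Om)\times H^1(\G)^2$, and let $H$ be the corresponding $L^2$ space. Consider the difference $(\alpha,\beta,\zeta)$ of two solutions on $[t_0,T]$, where $t_0>0$. Let $a_0$ be the sum of the three Dirichlet forms and of
\[
\int_\G\big[k_+w_1\alpha\hat\alpha+(k_+u_2\beta-k_-\zeta)\hat\alpha+(k_+u_2\hat\beta-k_-\hat\zeta)\alpha\big].
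\]
By \eqref{dr}, the remaining terms of the weak formulation contain the test function only through $\hat\beta$ and $\hat\zeta$, undifferentiated. By the trace inequality, the hypotheses hold. So two solutions which agree at time $T$ agree on $(0,T]$, and by continuity also at time $0$.

\step{Step 2. The conjugacy.}
Let $n=m+1$. Choose patches $\G_i$ with interior points and profiles $e_i$ supported in $\G_i$. Define the affine maps
\[
\iota_0(x)=\iota\Big(\frac1{|\G|}+\sum_{i=1}^mx_i(e_i-e_n)\Big),\qquad\ell_0(\xi)=\Big(\ell_i(\xi)-\frac{|\G_i|}{|\G|}\Big)_{i=1}^m .
\]
Then $\ell_0\circ\iota_0=\Id$, and $\iota_0(x)$ is strictly positive for $x$ in a small ball $B$ around $0$. After rescaling, $K\subset B$. Choose a $C^1$ map $f_0:\R^m\to B$ which equals $f$ near $K$. By Theorem \ref{thm:univ}, there are period maps $\PP$ which are $\eps$-close in $C^1$ to
\[
\PP_0=\iota_0\circ f_0\circ\ell_0
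\]
on a fixed neighbourhood of $\iota_0(K)$ in the affine space defined by \eqref{mass}.

We solve the equation $h=\PP\circ h\circ f^{-1}$ for a continuous map $h$ from $K$ to this affine space. For $\PP_0$ in place of $\PP$, a solution is $h=\iota_0$. The linearisation at this solution is $\Id-\mathsf A\mathsf B$, where
\[
\mathsf Av=D\iota_0\,v,\qquad\mathsf Bg=(Df\;D\ell_0\,g)\circ f^{-1}.
\]
The operator $\mathsf B\mathsf A$ is the push-forward by $f$ on $C(K;\R^m)$. By hyperbolicity $\Id-\mathsf B\mathsf A$ is invertible, and hence so is $\Id-\mathsf A\mathsf B$. For small $\eps$, the contraction principle gives a solution with $\|h-\iota_0\|_\infty\le C\eps$. In particular $h(K)\subset X_M$.

If $h(x)=h(x')$, then Step 1 gives $h(f^kx)=h(f^kx')$ for all $k\in\mathbb Z$. So $|f^kx-f^kx'|\le C\eps$ for all $k$. Hyperbolic sets are expansive, and therefore $x=x'$ when $\eps$ is small.

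Finally, $K$ contains only finitely many attracting periodic orbits. If $x$ lies on one of them and has period $k$, then $D\PP^k(h(x))$ tends in norm to $D\iota_0\,Df^k(x)\,D\ell_0$ as $\eps\to0$. The latter operator has spectral radius less than one. The same then holds for $D\PP^k(h(x))$ when $\eps$ is small, which gives exponential stability.\qed

\begin{thebibliography}{ACEV24}

\bibitem[ACEV24]{ACEV24} A.~Alphonse, D.~Caetano, C.~M. Elliott, and C.~Venkataraman. Free boundary limits of coupled bulk-surface models for receptor-ligand interactions on evolving domains. arXiv:2407.16522.

\bibitem[AET18]{AET18} A.~Alphonse, C.~M. Elliott, and J.~Terra. A coupled ligand-receptor bulk-surface system on a moving domain: well posedness, regularity, and convergence to equilibrium. \emph{SIAM J. Math. Anal.}, 50:1544--1592, 2018.

\bibitem[AK70]{AK70} D.~V. Anosov and A.~B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trans. Moscow Math. Soc.}, 23:1--35, 1970.

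\bibitem[BG03]{BG03} Y.~Brenier and W.~Gangbo. $L^p$ approximation of maps by diffeomorphisms. \emph{Calc. Var. Partial Differential Equations}, 16:147--164, 2003.

\bibitem[BP77]{BP77} H.~C. Berg and E.~M. Purcell. Physics of chemoreception. \emph{Biophys. J.}, 20:193--219, 1977.

\bibitem[CET22]{CET22} D.~Caetano, C.~M. Elliott, and B.~Q. Tang. Bulk-surface systems on evolving domains. arXiv:2212.13288.

\bibitem[DAK26]{DAK26} R.~Douaifia, S.~Abdelmalek, and M.~Kirane. Global existence of coupled reaction-diffusion systems with polynomial growth on evolving domains. arXiv:2612.00449.

\bibitem[EF15]{EF15} C.~M. Elliott and H.~Fritz. Time-periodic solutions of advection-diffusion equations on moving hypersurfaces. \emph{SIAM J. Math. Anal.}, 47:1963--1998, 2015.

\bibitem[Fri64]{Fri64} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem[Hir76]{Hir76} M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.

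\bibitem[HMP87]{HMP87} S.~L. Hollis, R.~H. Martin, and M.~Pierre. Global existence and boundedness in reaction-diffusion systems. \emph{SIAM J. Math. Anal.}, 18:744--761, 1987.

\bibitem[JL98]{JL98} K.~M. Jansons and G.~D. Lythe. Stochastic Stokes drift. \emph{Phys. Rev. Lett.}, 81:3136--3139, 1998.

\bibitem[KH95]{KH95} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem[LM60]{LM60} J.-L. Lions and B.~Malgrange. Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques. \emph{Math. Scand.}, 8:277--286, 1960.

\bibitem[LSU68]{LSU68} O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem[LZ26]{LZ26} Y.~Liang and X.-Q. Zhao. Turing instability for periodic reaction-diffusion systems. arXiv:2611.33442.

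\bibitem[Mos65]{Mos65} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem[Pol95]{Pol95} P.~Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations}, 119:24--53, 1995.

\bibitem[Vak00]{Vak00} S.~A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations}, 5:1139--1178, 2000.

\bibitem[VKK21]{VKK21} R.~A. Van Gorder, V.~Klika, and A.~L. Krause. Turing conditions for pattern forming systems on evolving manifolds. \emph{J. Math. Biol.}, 82:4, 2021.

\bibitem[Zvo74]{Zvo74} A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.}, 22:129--149, 1974.

\end{thebibliography}

\end{document}
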